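\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb R}
\def\SS{\mathbb S}
\def\pt{\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}
\title[Curvature conditions for Steklov eigenvalue estimates]{Necessary and sufficient curvature conditions for Escobar-type Steklov eigenvalue estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 58J50, 53C21, 53C25}
\keywords{Steklov eigenvalue problem; Escobar's conjecture; curvature condition; differential form; Einstein manifold}

\begin{abstract}
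Escobar's inequality bounds the first non-zero Steklov eigenvalue from below by the least principal curvature of the boundary. First we consider all convex pointwise curvature conditions which admit the non-negative curvature operators. We show that in dimension at least three such a condition implies Escobar's inequality if and only if it implies non-negative sectional curvature. Then we prove that the inequality, and Xiong's version for $p$-forms, do hold when $\sec\geq -a$ and the Weitzenb\"ock curvature on $(p+1)$-forms is at least $(p+1)a$. This threshold is exact when $p+1$ is at most half the dimension. Finally, we show that all strictly convex domains of an Einstein manifold with $\Ric=\lambda g$ satisfy Escobar's inequality if and only if $\sec\geq-\lambda$. In particular, every non-flat Ricci-flat manifold contains counterexamples to Escobar's conjecture.
\end{abstract}

\maketitle

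\section{Introduction}\label{sec1}

Let $(M^{n+1},g)$ be a smooth compact connected Riemannian manifold with boundary $\Sigma$. Write $\sigma(M)$ for its first non-zero Steklov eigenvalue and $\kappa(\Sigma)$ for the least principal curvature of $\Sigma$, so that both equal $1$ for the Euclidean unit ball. When $\kappa(\Sigma)>0$, we call
\begin{equation}\label{eq-E}
\sigma(M)\geq \kappa(\Sigma)
\end{equation}
\emph{Escobar's inequality}. It was proved by Payne \cite{Pay70} for plane domains and by Escobar \cite{Esc97} for surfaces of non-negative curvature. In higher dimensions Escobar obtained $\sigma>\kappa/2$ under $\Ric\geq0$, and he conjectured \eqref{eq-E} under the same assumption \cite{Esc99}. Xia and Xiong \cite{XX24} proved \eqref{eq-E} when the sectional curvature is non-negative. The conjecture itself was recently disproved by Girouard and H\'eli\`ere \cite{GH26} in dimension three and by Sun, Wang and Wang \cite{SWW26} in dimensions at least $100$.

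This leaves the question of which curvature conditions do imply \eqref{eq-E}. Let $\mathcal C$ be an $O(n+1)$-invariant set of algebraic curvature operators on $\R^{n+1}$. We say that $M$ \emph{satisfies} $\mathcal C$ if its curvature operator, written in an orthonormal frame, lies in $\mathcal C$ at every point. Let $\mathcal P$ be the cone of non-negative algebraic curvature operators. Our main result is the following.

\begin{thm}\label{thm-main}
Let $n\geq2$ and $c>0$. Let $\mathcal C$ be a convex $O(n+1)$-invariant set of algebraic curvature operators containing $\mathcal P$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every compact connected $M^{n+1}$ which satisfies $\mathcal C$ and has $\kappa(\Sigma)\geq c$ has $\sigma(M)\geq c$.
\item[(ii)] Every element of $\mathcal C$ has non-negative sectional curvature.
\end{enumerate}
If \textup{(ii)} fails, then \textup{(i)} fails for a smooth metric on the closed ball whose curvature operator lies everywhere in the interior of $\mathcal C$.
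\end{thm}

\begin{rem}
The implication (ii)$\Rightarrow$(i) is the theorem of Xia and Xiong. The converse says that their hypothesis is the weakest possible one in this class. For example, in every dimension at least three and for every $a>0$, the inequality \eqref{eq-E} fails for a metric with $2$-positive curvature operator and $\sec\geq-a\kappa(\Sigma)^2$. It also fails under positive intermediate Ricci curvature $\Ric_k>0$ for each $2\leq k\leq n$, and under the PIC1 condition.
\end{rem}

The counterexamples in \cite{GH26,SWW26} are deformations of the Euclidean ball. Like \cite{SWW26}, we use a coordinate as a test function, but we deform a different equality case, namely a spindle with two conical tips in $\R\times\SS^n$. Along its boundary all principal curvatures but one exceed the lower bound, and the factor $\SS^n$ has strictly positive curvature. Thanks to this room, an arbitrarily small negative sectional curvature in a thin layer raises the least principal curvature at almost no cost in the Rayleigh quotient. The device of changing the second fundamental form by a $C^0$-small deformation near the boundary is familiar from \cite{Per97,BMN11}.

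Next we turn to conditions which exclude the flat metric, and here we include differential forms. Let $\sigma^{[p]}(M)$ be the first non-zero eigenvalue of the Dirichlet-to-Neumann operator on $p$-forms of Belishev and Sharafutdinov \cite{BS08} and Karpukhin \cite{Kar19}; thus $\sigma^{[0]}=\sigma$. Let $W^{[q]}$ be the Weitzenb\"ock curvature on $q$-forms; thus $W^{[1]}=\Ric$. Using a weighted Reilly formula, Xiong \cite{Xio23} proved that $\sigma^{[p]}\geq(p+1)c$ if $\sec\geq0$, $W^{[p+1]}\geq0$ and $\kappa(\Sigma)\geq c>0$. We determine how much Weitzenb\"ock curvature is needed to compensate for negative sectional curvature.

\begin{thm}\label{thm-forms}
Let $n\geq2$, $0\leq p\leq n-1$, $a,c>0$ and $b\in\R$. Consider compact connected oriented manifolds $M^{n+1}$ with
\begin{equation}\label{eq-class}
\sec\geq-a,\qquad W^{[p+1]}\geq b,\qquad \kappa(\Sigma)\geq c.
\end{equation}
\begin{enumerate}
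\item If $b\geq(p+1)a$, then $\sigma^{[p]}(M)>(p+1)c$ for every such $M$.
\item If $b<(p+1)a$ and $2(p+1)\leq n+1$, then there is a metric on the closed ball with \eqref{eq-class} and $\sigma^{[p]}<(p+1)c$.
\end{enumerate}
In particular, the bounds $\sec\geq-a$ and $\Ric\geq b$ imply Escobar's inequality if and only if $b\geq a$.
\end{thm}

\begin{rem}
In \cite[Section~6]{Xio23} Xiong asked whether $\sigma^{[p]}\geq(p+1)c$ follows from $W^{[p+1]}\geq0$ and boundary assumptions which are implied by $\kappa(\Sigma)\geq c$. The case $b=0$ of part (2) gives a negative answer for $1\leq p\leq(n-1)/2$.
\end{rem}

\begin{rem}
Part (1) follows the method of \cite{XX24,Xio23} with a different weight. For functions, Liu and Yang \cite{LY26} used weights adapted to a negative lower bound on the sectional curvature, and obtained estimates which interpolate between $c/2$ and $c$ under $\Ric\geq0$. Duncan and Kumar \cite{DK24} used positive Ricci curvature near the boundary to relax the convexity assumption.
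\end{rem}

Part (2) comes from an expansion on small thin lenses. For functions the expansion is valid in an arbitrary manifold, and it gives a local obstruction to \eqref{eq-E}.

\begin{thm}\label{thm-local}
Let $(\widetilde M^{n+1},g)$, $n\geq2$, be a Riemannian manifold without boundary. Suppose that at a point $o$ there are orthonormal vectors $X,Y$ with
\begin{equation*}
\Ric(X,X)+\sec(X,Y)<0.
\end{equation*}
Then every neighborhood of $o$ contains a smooth domain $M$, diffeomorphic to a closed ball, with $\sigma(M)<\kappa(\pt M)$.
\end{thm}

For Einstein metrics this obstruction matches Theorem~\ref{thm-forms}\,(1) exactly.

\begin{cor}\label{cor-Einstein}
Let $(\widetilde M^{n+1},g)$, $n\geq2$, be a manifold without boundary with $\Ric=\lambda g$. Escobar's inequality holds for all smooth compact connected domains in $\widetilde M$ with strictly convex boundary if and only if $\sec\geq-\lambda$ on $\widetilde M$. In particular, a Ricci-flat manifold has this property if and only if it is flat.
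\end{cor}

Thus every Ricci-flat K3 surface, as well as the Eguchi--Hanson space, contains counterexamples to Escobar's conjecture. In Euclidean space, the fact that smoothed intersections of two unit balls almost attain equality in \eqref{eq-E} is used by Z.~Wang \cite{Wan26} in his study of quantitative rigidity.

Section~\ref{sec2} contains the preliminaries. Theorem~\ref{thm-main} is proved in Section~\ref{sec3} and Theorem~\ref{thm-forms}\,(1) in Section~\ref{sec4}. In Section~\ref{sec5} we study thin lenses and deduce the remaining results. Section~\ref{sec6} states what is left open.

\section{Preliminaries}\label{sec2}

Here we fix our conventions, recall the eigenvalue problem, and introduce the weight function.

\subsection{Curvature}

We regard a curvature operator $\mathcal R$ as a symmetric operator on $\Lambda^2$, with $\langle\mathcal R(X\wedge Y),X\wedge Y\rangle=\sec(X,Y)$ for orthonormal $X,Y$. If $\mathcal R$ is diagonal in the basis $e_i\wedge e_j$ given by an orthonormal frame, then $W^{[q]}$ is diagonal in the corresponding basis $e^I$, $|I|=q$, with eigenvalues
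\begin{equation}\label{eq-W}
\sum_{i\in I,\ j\notin I}\sec(e_i,e_j).
\end{equation}
For a metric $dx^2+h_x$, let $S=\frac12h_x^{-1}\pt_xh_x$ be the shape operator of the level sets of $x$. For $v$ tangent to a level set, the Riccati equation reads
\begin{equation}\label{eq-Riccati}
\langle\mathcal R(\pt_x\wedge v),\pt_x\wedge v\rangle=-\tfrac12(\pt_x^2h_x)(v,v)+|Sv|^2.
\end{equation}
We refer to \cite{Pet16} for this background.

We denote by $\nu$ the outer unit normal of $\Sigma$. If $M=\{F\leq\mathrm{const}\}$ and $dF\neq0$ on $\Sigma$, the second fundamental form of $\Sigma$ is the restriction of $\nabla^2F/|\nabla F|$ to $T\Sigma$. Volume and area elements are omitted from integrals.

\subsection{The eigenvalue problem}

Let $J:\Sigma\to M$ be the inclusion. A $p$-form $\phi$ on $\Sigma$ has an extension $\varphi$ with $\Delta\varphi=0$, $\delta\varphi=0$ and $J^*\varphi=\phi$, and the Dirichlet-to-Neumann operator sends $\phi$ to $i_\nu d\varphi$. By \cite{Kar19}, its restriction to co-closed forms is non-negative and self-adjoint, with discrete spectrum. Its quadratic form at $\phi$ is the least value of $\int_M|d\varphi|^2$ among all extensions of $\phi$. The dimension of the kernel of this restriction is the rank of $J^*:H^p(M;\R)\to H^p(\Sigma;\R)$. Consequently, if $M$ is diffeomorphic to a ball, then
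\begin{equation}\label{eq-Rayleigh}
\sigma^{[p]}(M)\leq\frac{\int_M|d\varphi|^2}{\int_\Sigma|J^*\varphi|^2}
\end{equation}
for every $p$-form $\varphi$ such that $J^*\varphi\neq0$ is co-closed (if $p\geq1$) or has mean zero (if $p=0$).

\subsection{The weight function}

Let $a,c>0$ and $\rho=\mathrm{dist}(\cdot,\Sigma)$. Put
\begin{equation*}
j(s)=\cosh(\sqrt a\,s)-\frac c{\sqrt a}\sinh(\sqrt a\,s),\qquad f=\int_0^\rho j(s)\,ds.
\end{equation*}
The function $f$ is Lipschitz on $M$ and smooth near $\Sigma$. On $\Sigma$ we have $f=0$ and $\nabla f=-\nu$.

\begin{prop}\label{prop-weight}
Suppose that $\sec\geq-a$ and $\kappa(\Sigma)\geq c$. In the interior of $M$ we have $f>0$, and the distributional Hessian of $f$ is a measure with
\begin{equation*}
\nabla^2f\leq(af-c)g.
\end{equation*}
\end{prop}

\begin{proof}
By the comparison theorem for the Riccati equation \cite{EH90}, $j$ is positive on $[0,\max\rho)$, and away from the cut locus of $\Sigma$ we have
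\begin{equation*}
j(\rho)\nabla^2\rho\leq j'(\rho)(g-d\rho^2).
\end{equation*}
Hence $f>0$ in the interior. Since $j''=aj$ and $j'(0)=-c$, away from the cut locus
\begin{equation*}
\nabla^2f=j'(\rho)d\rho^2+j(\rho)\nabla^2\rho\leq j'(\rho)g=(af-c)g.
\end{equation*}
The cut locus has measure zero \cite{IT01}. The function $\rho$ is locally semiconcave in the interior \cite{MM03}, and so is $f$, because $j\geq0$ on the range of $\rho$. Thus $\nabla^2f$ is a measure with non-positive singular part, and the claim follows.
\end{proof}

\section{The necessity of non-negative sectional curvature}\label{sec3}

We prove Theorem~\ref{thm-main}. In view of \cite[Theorem~1.1]{XX24}, it suffices to construct the counterexample when (ii) fails.

Choose $\mathcal R_*\in\mathcal C$ and an orthonormal basis $e_0,\dots,e_n$ such that $\mathcal R_*$ has negative sectional curvature on $e_0\wedge e_1$. Consider the $n\times n$ matrix
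\begin{equation*}
Q_{ik}=\langle\mathcal R_*(e_0\wedge e_i),e_0\wedge e_k\rangle,\qquad 1\leq i,k\leq n.
\end{equation*}
Take $s>0$ with $sQ_{11}=-2$. Then for a sufficiently large $L>0$,
\begin{equation}\label{eq-Q}
sQ\leq\diag(-1,L,\dots,L).
\end{equation}
Fix also a function $B\in C_c^\infty((0,3/4))$ with $B\geq0$ and $B\not\equiv0$, extended by zero to $\R$.

There will be two small parameters, $\theta$ and $\eps$, chosen in this order. In this section $C$ and $c_0$ denote positive constants depending only on $n$, $L$ and $B$. The constants in $O(\cdot)$ may also depend on $\theta$, but not on $\eps$.

\subsection{The domain}

Let $g_{\SS}$ be the unit round metric on $\SS^n$ and $t$ the distance from a fixed point of $\SS^n$. We work in $\R\times\{t<1\}$ with $g_0=dx^2+g_{\SS}$. Unless stated otherwise, norms, derivatives, normals and integrals refer to $g_0$.

Let $V$ be the even function with $V''(x)=x^2B(x^2)$ and $V(0)=0$. For small $\eps\geq0$ set
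\begin{equation*}
\ell=\sqrt{t^2+\eps^4},\qquad r=\tfrac12+\ell,\qquad F_\eps=\tfrac12(x^2+r^2)-\eps V(x),
\end{equation*}
and let $M_\eps=\{F_\eps\leq1/2\}$ and $\Sigma_\eps=\pt M_\eps$. Thus $M_0$ is the spindle $x^2+(t+\frac12)^2\leq1$, whose tips are at $t=0$, $x=\pm\sqrt3/2$.

Since $V\leq Cx^2$, on $M_\eps$ we have $|x|\leq1$ and $t\leq\ell\leq1/2$. For $\eps>0$ the function $F_\eps$ is smooth, and $(x\pt_x+t\pt_t)F_\eps>0$ except at $x=t=0$. So $M_\eps$ is a smooth domain diffeomorphic to a closed ball. Away from the tips, $\Sigma_\eps$ converges smoothly to $\Sigma_0$.

The Hessian of $r^2/2$ on $\SS^n$ has the radial and tangential eigenvalues
\begin{equation*}
\frac{t^2}{\ell^2}+\frac{r\eps^4}{\ell^3}\geq1,\qquad \frac r\ell\,t\cot t\geq2\cos t\geq\frac32.
\end{equation*}
Therefore on $M_\eps\cap\{t>0\}$,
\begin{equation}\label{eq-Hess0}
\nabla^2F_\eps\geq\big(1-\eps x^2B(x^2)\big)dx^2+dt^2+\tfrac32(g_{\SS}-dt^2).
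\end{equation}
Put $G=xV'-V=\int_0^xzV''(z)\,dz\geq0$. On $\Sigma_\eps$ we have $x^2+r^2=1+2\eps V$, and so
\begin{equation*}
|\nabla F_\eps|^2=1-2\eps G+\eps^2(V')^2-\frac{r^2\eps^4}{t^2+\eps^4}.
\end{equation*}
It follows that
\begin{equation}\label{eq-grad0}
\begin{aligned}
|\nabla F_\eps|&\leq1+O(\eps^2)&&\text{on }\Sigma_\eps,\\
|\nabla F_\eps|&=1-\eps G+O(\eps^2)&&\text{on }\Sigma_\eps\cap\{t\geq\eps\}.
\end{aligned}
\end{equation}

We now estimate the Rayleigh quotient of $x$. On $\Sigma_\eps\cap\{t\geq\eps\}$,
\begin{equation*}
x\langle\pt_x,\nu\rangle=\frac{x(x-\eps V')}{|\nabla F_\eps|}=x^2-\eps E(x)+O(\eps^2),
\end{equation*}
where
\begin{equation*}
E(x)=xV'-x^2G=|x|\int_0^{|x|}(1-|x|z)V''(z)\,dz.
\end{equation*}
The function $E$ is non-negative for $|x|\leq1$ and positive near $|x|=\sqrt3/2$. Near each tip $\Sigma_\eps$ is a uniformly Lipschitz graph over $\SS^n$. Hence $\Sigma_\eps\cap\{t\leq\eps\}$ has area $O(\eps^n)$, which is $O(\eps^2)$ as $n\geq2$. The divergence theorem for $x\pt_x$ now gives, for small $\eps>0$,
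\begin{equation}\label{eq-gain}
|M_\eps|=\int_{\Sigma_\eps}x^2-\eps\int_{\Sigma_\eps}E+O(\eps^2)\leq(1-c_0\eps)\int_{\Sigma_\eps}x^2.
\end{equation}

\subsection{The metric}

We deform $g_0$ so as to make up for the term $-\eps x^2B(x^2)$ in \eqref{eq-Hess0}. For $0<\theta<1$ choose a smooth convex function $\psi$ on $\R$ which vanishes on $(-\infty,-\theta]$ and has $\psi'(0)=1$. Then $\psi\geq0$, $\psi'\geq0$ and $\psi(0)\leq\theta$. Define
\begin{gather*}
\beta(t)=B\big(1-(t+\tfrac12)^2\big),\qquad u=\beta(t)\,\psi(F_0-\tfrac12),\\
D=-dt^2+L(g_{\SS}-dt^2).
\end{gather*}
The function $\beta$ has compact support in $(0,1/2)$, so $uD$ is a smooth tensor. Set
\begin{equation*}
\gamma=-2uD-\theta x^2g_{\SS},\qquad g_\eps=g_0+\eps\gamma.
\end{equation*}

We have $F_\eps-F_0=O(\eps)$ on $M_\eps$. This gives
\begin{equation}\label{eq-gamma}
|\gamma|\leq C\theta+O(\eps)\ \text{ on }M_\eps,\qquad B(x^2)=\beta(t)+O(\eps)\ \text{ on }\Sigma_\eps.
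\end{equation}
At the points of $\Sigma_\eps$ with $t\in\operatorname{supp}\beta$ we also have $\psi'(F_0-\frac12)=1+O(\eps)$, and both $dF_\eps$ and $\nu^\flat$ are equal to
\begin{equation}\label{eq-normal}
dF_0+O(\eps)=x\,dx+(t+\tfrac12)\,dt+O(\eps).
\end{equation}
Every term of $\nabla\gamma$ in which $\psi$ is not differentiated contains a factor $\psi$ or $\theta$. Hence
\begin{equation}\label{eq-dgamma}
|\nabla\gamma+2\beta\,\nu^\flat\otimes D|\leq C\theta+O(\eps)\quad\text{on }\Sigma_\eps.
\end{equation}

\subsection{The principal curvatures and the eigenvalue}

Let $\xi$ be a $g_0$-unit vector tangent to $\Sigma_\eps$ at a point with $t>0$. Write $\xi=\xi_x\pt_x+\xi_t\pt_t+\zeta$, with $\zeta$ orthogonal to $\pt_x$ and $\pt_t$. The first variation of the Levi-Civita connection gives
\begin{align*}
\nabla^2_{g_\eps}F_\eps(\xi,\xi)={}&\nabla^2F_\eps(\xi,\xi)-\eps(\nabla_\xi\gamma)(\xi,\nabla F_\eps)\\
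&+\frac\eps2(\nabla_{\nabla F_\eps}\gamma)(\xi,\xi)+O(\eps^2).
\end{align*}
By \eqref{eq-dgamma}, the two terms containing $\gamma$ add up to $-\eps\beta D(\xi,\xi)$, with an error of at most $C\theta\eps+O(\eps^2)$. Using \eqref{eq-Hess0} and \eqref{eq-gamma}, we get
\begin{align*}
\nabla^2_{g_\eps}F_\eps(\xi,\xi)\geq{}&1+\eps\beta\,(\xi_t^2-x^2\xi_x^2)+(\tfrac12-\eps L\beta)|\zeta|^2\\
&-C\theta\eps-O(\eps^2).
\end{align*}
Where $\beta\neq0$, the tangency of $\xi$ and \eqref{eq-normal} give $x\xi_x=-(t+\frac12)\xi_t+O(\eps)$. As $t\leq1/2$, we have $x^2\xi_x^2\leq\xi_t^2+O(\eps)$ there. So for small $\eps$,
\begin{equation*}
\nabla^2_{g_\eps}F_\eps(\xi,\xi)\geq1-C\theta\eps-O(\eps^2).
\end{equation*}
By \eqref{eq-grad0} and \eqref{eq-gamma}, both $|\xi|_{g_\eps}$ and $|dF_\eps|_{g_\eps}$ are at most $1+C\theta\eps+O(\eps^2)$. The two points of $\Sigma_\eps$ with $t=0$ are covered by continuity, and thus
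\begin{equation}\label{eq-kappa}
\kappa(\Sigma_\eps,g_\eps)\geq1-C\theta\eps-O(\eps^2).
\end{equation}

The reflection $x\mapsto-x$ is an isometry of $(M_\eps,g_\eps)$, so $x$ has mean zero on the boundary. Moreover $|dx|_{g_\eps}=1$. By \eqref{eq-Rayleigh}, \eqref{eq-gain} and \eqref{eq-gamma},
\begin{equation}\label{eq-sigma}
\sigma(M_\eps,g_\eps)\leq1-c_0\eps+C\theta\eps+O(\eps^2).
\end{equation}
Now fix $\theta$ with $2C\theta<c_0$, where $C$ is the larger of the constants in \eqref{eq-kappa} and \eqref{eq-sigma}. Then there are numbers $c_\eps\to1$ such that, for all small $\eps>0$,
\begin{equation}\label{eq-violation}
\sigma(M_\eps,g_\eps)<c_\eps\leq\kappa(\Sigma_\eps,g_\eps).
\end{equation}

\subsection{The curvature operator}

Observe that
\begin{equation*}
\chi:=\pt_x^2u=\beta(t)\big(x^2\psi''(F_0-\tfrac12)+\psi'(F_0-\tfrac12)\big)\geq0,
\end{equation*}
and that $\chi$ is bounded on $M_\eps$ independently of $\eps$. Choose a $g_\eps$-orthonormal frame with $e_0=\pt_x$ and, if $t>0$, with $e_1$ proportional to $\pt_t$. We split $\Lambda^2$ into the span of the $e_0\wedge e_i$ and its orthogonal complement.

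The metric $g_\eps$ has the form $dx^2+h_x$ with $\pt_xh_x=O(\eps)$ and
\begin{equation*}
-\tfrac12\pt_x^2h_x=\eps(\chi D+\theta g_{\SS}).
\end{equation*}
It also differs from the product metric $g_0$ by $O(\eps)$ in $C^2$. By \eqref{eq-Riccati}, its curvature operator has the block form
\begin{equation*}
\mathcal R_\eps=\begin{pmatrix}\eps\chi\diag(-1,L,\dots,L)+\eps\theta I+O(\eps^2)&O(\eps)\\ O(\eps)&I+O(\eps)\end{pmatrix}.
\end{equation*}
By \eqref{eq-Q}, the upper left block of $\mathcal R_\eps-\eps s\chi\mathcal R_*$ is at least $(\eps\theta-O(\eps^2))I$. Its off-diagonal blocks are $O(\eps)$, and its lower right block is $I+O(\eps)$. Taking the Schur complement, we see that $\mathcal R_\eps-\eps s\chi\mathcal R_*$ is positive definite for small $\eps$.

Finally, consider the metric $(c_\eps/c)^2g_\eps$. By \eqref{eq-violation} it has $\sigma<c\leq\kappa$. At each point its curvature operator is $\tau\mathcal R_*+\mathcal R'$, where $\mathcal R'$ is positive definite and $\tau=(c/c_\eps)^2\eps s\chi$. For small $\eps$ we have $0\leq\tau<1$. Then
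\begin{equation*}
\tau\mathcal R_*+\mathcal R'=\tau\mathcal R_*+(1-\tau)\frac{\mathcal R'}{1-\tau}
\end{equation*}
lies in the interior of $\mathcal C$, because $\mathcal C$ is convex and contains $\mathcal P$. This proves Theorem~\ref{thm-main}.\qed

\section{A lower bound allowing negative sectional curvature}\label{sec4}

We prove Theorem~\ref{thm-forms}\,(1). The identity \eqref{eq-identity} below is obtained in \cite{XX24,Xio23} by adding a weighted Reilly formula to a Pohozhaev-type identity. We derive it directly, since our weight is only semiconcave.

Let $q=p+1$. Let $\varphi$ be the extension of an eigenform for $\sigma^{[p]}$, and put $\omega=d\varphi$. Then $d\omega=0$, $\delta\omega=0$ and $i_\nu\omega=\sigma^{[p]}J^*\varphi$. By the Stokes formula,
\begin{equation}\label{eq-eigen}
\int_\Sigma|i_\nu\omega|^2=\sigma^{[p]}\int_M|\omega|^2>0.
\end{equation}
The symmetric tensor $T(X,Y)=\langle i_X\omega,i_Y\omega\rangle$ is non-negative and has trace $q|\omega|^2$. Moreover,
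\begin{equation*}
(\Div T)(X)=-\langle\delta\omega,i_X\omega\rangle+\langle\omega,\nabla_X\omega-i_Xd\omega\rangle=\tfrac12X|\omega|^2.
\end{equation*}
Thus the Bochner formula can be written as
\begin{equation}\label{eq-Bochner}
\Div\Div T=|\nabla\omega|^2+\langle W^{[q]}\omega,\omega\rangle.
\end{equation}
Multiply \eqref{eq-Bochner} by the weight $f$ and integrate by parts twice. Since $f$ is smooth near $\Sigma$, with $f=0$ and $\nabla f=-\nu$ on $\Sigma$, we obtain
\begin{equation}\label{eq-identity}
\int_\Sigma|i_\nu\omega|^2=\int_Mf\big(|\nabla\omega|^2+\langle W^{[q]}\omega,\omega\rangle\big)-\int_M\langle T,\nabla^2f\rangle,
\end{equation}
where $\nabla^2f$ is understood as a measure. Proposition~\ref{prop-weight} and \eqref{eq-eigen} now give
\begin{equation*}
(\sigma^{[p]}-qc)\int_M|\omega|^2\geq\int_Mf|\nabla\omega|^2+(b-qa)\int_Mf|\omega|^2\geq0.
\end{equation*}
If $\sigma^{[p]}=qc$, then $\omega$ is parallel. In that case \eqref{eq-Bochner} gives $\langle W^{[q]}\omega,\omega\rangle=0$, contrary to $b\geq qa>0$. Hence $\sigma^{[p]}>qc$. Note that no orientation is needed when $p=0$.\qed

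\section{Steklov eigenvalues of thin lenses}\label{sec5}

Let $q\geq1$ and $m=n+1-q\geq2$. We use coordinates $(x,y)\in\R^q\times\R^m$ near the origin, and in this section $t=|x|$. For $a>0$, let $g_a$ be the metric of constant curvature $-a$ written in the normal coordinates $x$; for $q=1$ it is just $dx^2$.

\begin{prop}\label{prop-lens}
Consider a smooth metric
\begin{equation}\label{eq-metric}
g=g_a+h_{ij}(x,y)\,dy^idy^j,\qquad h=I-t^2K+H(x,y).
\end{equation}
Here $K$ is a constant symmetric matrix with $Ke_1=-ae_1$, and $H$, $dH$ and $\pt_x^2H$ vanish at the origin. If $q\geq2$, assume that $H$ is $O(q)$-invariant in $x$. If $\tr K<a$, then there are smooth domains $M_\eps$, diffeomorphic to closed balls and shrinking to the origin as $\eps\to0$, such that
\begin{equation*}
\kappa(\pt M_\eps)\geq1-o(\eps^2),\qquad \sigma^{[q-1]}(M_\eps)\leq q-c_1\eps^2
\end{equation*}
for a constant $c_1>0$ and all small $\eps>0$.
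\end{prop}

The proof takes up the next four subsections. All error terms are uniform on the domains considered.

\subsection{The lens}

Define
\begin{gather*}
\Phi(x)=\frac{t^2}2-\frac{5a}{24}t^4,\qquad r_\pm(y)=|y\pm\eps e_1|-\eps+\sqrt{1-\eps^2},\\
F_\pm=\Phi+\tfrac12r_\pm^2.
\end{gather*}
We restrict $x$ to a fixed ball on which $\Phi$ is convex and $\Phi\geq t^2/8$. Then $F_\pm$ are convex functions of the coordinates. Let
\begin{equation*}
\Omega=\{F_+\leq\tfrac12\}\cap\{F_-\leq\tfrac12\},\qquad \Sigma_\pm=\Omega\cap\{F_\pm=\tfrac12\}.
\end{equation*}
The two faces $\Sigma_\pm$ meet along an edge contained in $\{y_1=0\}$. Writing $y=(y_1,y')$, we have
\begin{equation*}
\max(r_+,r_-)=\sqrt{(|y_1|+\eps)^2+|y'|^2}-\eps+\sqrt{1-\eps^2}.
\end{equation*}
It follows that, for small $\eps$,
\begin{equation}\label{eq-box}
\begin{aligned}
\Omega&\subset\{t\leq2\eps,\ |y_1|\leq\eps^2,\ |y'|\leq2\eps^{3/2}\},\\
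\Omega&\supset\{t\leq\eps/2,\ |y_1|\leq\eps^2/8,\ |y'|\leq\eps^{3/2}/2\}.
\end{aligned}
\end{equation}
In particular $F_\pm$ are smooth near $\Omega$, and on $\Omega$ we have
\begin{equation}\label{eq-H}
H=O(\eps^{5/2}),\qquad \pt_xH=O(\eps^{3/2}),\qquad \pt_yH=O(\eps).
\end{equation}

\subsection{The principal curvatures of the faces}

We work on one face and drop the sign from $F_\pm$ and $r_\pm$. There $r^2=1-t^2+O(\eps^4)$. The Euclidean gradient $e$ of $r$ is a unit vector with $e=\pm e_1+O(\eps^{1/2})$, so that $Ke=-ae+O(\eps^{1/2})$. Hence
\begin{equation*}
|\nabla F|^2=(\pt_t\Phi)^2+r^2h^{-1}(e,e)=1-at^2+o(\eps^2).
\end{equation*}
Let $Z=t\pt_t=\sum_ix^i\pt_{x^i}$. Since $ZF=t^2(1-\frac{5a}6t^2)$, we obtain
\begin{equation}\label{eq-Znu}
|\nabla F|=1-\frac a2t^2+o(\eps^2),\qquad \langle Z,\nu\rangle=t^2\Big(1-\frac a3t^2+o(\eps^2)\Big).
\end{equation}

Let $\xi=(v,w)\in\R^q\times\R^m$ be a $g$-unit vector tangent to the face, at a point with $t>0$. Write $v=v_t\pt_t+v^\perp$ orthogonally for $g_a$, and $w=w_ee+w^\perp$ orthogonally for the Euclidean metric. We measure $v$ with $g_a$ and $w$ with the Euclidean metric. The condition $dF(\xi)=0$ gives
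\begin{equation}\label{eq-we}
w_e=-tv_t+O(\eps^3).
\end{equation}
Put $\Psi=r^2/2$. For a metric of the form \eqref{eq-metric},
\begin{align*}
\nabla^2F(\xi,\xi)={}&\nabla^2_{g_a}\Phi(v,v)+\nabla^2_h\Psi(w,w)\\
&+\tfrac12(\pt_{\nabla\Phi}h)(w,w)-(\pt_vh)(w,\nabla\Psi).
\end{align*}
We use \eqref{eq-H}, the relation $\nabla\Psi=e+O(\eps^2)$, and the expansion
\begin{equation*}
\sqrt a\,t\coth(\sqrt a\,t)=1+\tfrac a3t^2+O(t^4).
\end{equation*}
The four terms become
\begin{align*}
\nabla^2_{g_a}\Phi(v,v)&=\big(1-\tfrac{5a}2t^2\big)v_t^2+\big(1-\tfrac a2t^2\big)|v^\perp|^2+O(\eps^4),\\
\nabla^2_h\Psi(w,w)&=w_e^2+\frac r{|y\pm\eps e_1|}|w^\perp|^2+O(\eps)|w|^2,\\
\tfrac12(\pt_{\nabla\Phi}h)(w,w)&=O(\eps^2)|w|^2,\\
-(\pt_vh)(w,\nabla\Psi)&=-2atv_tw_e+O(\eps^{3/2})|w|.
\end{align*}
By \eqref{eq-we} we have $w_e=O(\eps)$ and $-2atv_tw_e=2at^2v_t^2+O(\eps^4)$. The coefficient $r/|y\pm\eps e_1|$ is at least $1/(3\eps)$, so this term absorbs the errors containing $w^\perp$, up to $O(\eps^3)$. Adding up,
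\begin{equation*}
\nabla^2F(\xi,\xi)\geq\big(1-\tfrac a2t^2\big)|v|^2+w_e^2+2|w^\perp|^2-o(\eps^2).
\end{equation*}
On the other hand,
\begin{equation*}
1=|v|^2+h(w,w)\leq|v|^2+w_e^2+2|w^\perp|^2+O(\eps^4).
\end{equation*}
Hence $\nabla^2F(\xi,\xi)\geq1-\frac a2t^2-o(\eps^2)$. By \eqref{eq-Znu}, and by continuity at $t=0$, all principal curvatures of both faces are at least $1-o(\eps^2)$.

\subsection{The test form}

Let $\mathrm{vol}_a$ be the volume form of $g_a$ and let $\varphi=i_Z\mathrm{vol}_a$; for $q=1$ this is the function $x$. Then $|\varphi|=t$ and $d\varphi=U\,\mathrm{vol}_a$, where
\begin{equation*}
U=\Div_{g_a}Z=q+\frac{(q-1)a}3t^2+O(t^4).
\end{equation*}
Put $k=\tr K$ and $I_i=\int_{\pt\Omega}t^i$. By \eqref{eq-H}, the divergence of $Z$ for $g$ is
\begin{equation*}
\Div Z=U+Z\log\sqrt{\det h}=U-kt^2+o(\eps^2).
\end{equation*}
Applying the divergence theorem to $Z$ and $t^2Z$ and using \eqref{eq-Znu}, we find
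\begin{equation}\label{eq-moments}
I_2=(q+o(1))|\Omega|,\qquad I_4=(q+2+o(1))\int_\Omega t^2.
\end{equation}
By \eqref{eq-box} and \eqref{eq-moments}, the ratio $I_4/(\eps^2I_2)$ stays between two positive constants. Next,
\begin{align*}
\Div(UZ)&=U^2-\Big(qk-\frac{2(q-1)a}3\Big)t^2+o(\eps^2)&&\text{in }\Omega,\\
U\langle Z,\nu\rangle&=qt^2-\frac a3t^4+o(\eps^2)t^2&&\text{on }\Sigma_\pm.
\end{align*}
A third application of the divergence theorem, together with \eqref{eq-moments}, gives
\begin{align*}
\int_\Omega U^2&=qI_2-\frac a3I_4+\Big(qk-\frac{2(q-1)a}3\Big)\frac{I_4}{q+2}+o(\eps^2)I_2\\
&=qI_2+\frac{q(k-a)}{q+2}I_4+o(\eps^2)I_2.
\end{align*}
Since $k<a$, there is $c_1>0$ such that, for small $\eps$,
\begin{equation}\label{eq-quotient}
\int_\Omega|d\varphi|^2\leq(q-3c_1\eps^2)\int_{\pt\Omega}t^2.
\end{equation}

\subsection{Smoothing the edge}

Fix a small $\eps$. Choose a positive number $\kappa'=1-o(\eps^2)$ strictly below all principal curvatures of the two faces. For $A>0$ put $G_\pm=\exp(A(F_\pm-\frac12))-1$. On $\Sigma_\pm$,
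\begin{equation*}
\nabla^2G_\pm-\kappa'|\nabla G_\pm|g=A\big(\nabla^2F_\pm-\kappa'|\nabla F_\pm|g+A\,dF_\pm^2\big).
\end{equation*}
For large $A$ this form is positive definite on the compact set $\Sigma_\pm$, and hence in a neighborhood of it.

For small $\eta>0$, let $\mu$ be a smooth even convex function with $\mu(z)=|z|$ for $|z|\geq\eta$. Set
\begin{equation*}
G=\frac{G_++G_-}2+\mu\Big(\frac{G_+-G_-}2\Big),\qquad M_\eps=\{G\leq0\}.
\end{equation*}
We have $0\leq G-\max(G_+,G_-)\leq\eta$, so $M_\eps\subset\Omega$. The function $G$ is convex in the coordinates and negative at the origin. Thus $M_\eps$ is a smooth domain diffeomorphic to a closed ball, and it is $O(q)$-invariant in $x$.

At a point of $\pt M_\eps$ we have $dG=\lambda_+dG_++\lambda_-dG_-$, with $\lambda_\pm\geq0$ and $\lambda_++\lambda_-=1$. If $\lambda_\pm>0$, then $-3\eta\leq G_\pm\leq0$, so the point is close to $\Sigma_\pm$. Hence for small $\eta$,
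\begin{equation*}
\nabla^2G\geq\lambda_+\nabla^2G_++\lambda_-\nabla^2G_-\geq\kappa'|\nabla G|g\quad\text{on }\pt M_\eps,
\end{equation*}
which gives $\kappa(\pt M_\eps)\geq\kappa'$.

The boundaries of $M_\eps$ and $\Omega$ agree outside a neighborhood of the edge, and this neighborhood shrinks to the edge as $\eta\to0$. The Euclidean boundary area of convex bodies is monotone under inclusion, so the area of the new part of the boundary tends to zero. Therefore, for small $\eta$, \eqref{eq-quotient} yields
\begin{equation}\label{eq-quotient2}
\int_{M_\eps}|d\varphi|^2\leq(q-2c_1\eps^2)\int_{\pt M_\eps}t^2.
\end{equation}

It remains to apply \eqref{eq-Rayleigh}. Suppose first that $q\geq2$. By the $O(q)$-invariance, $\pt M_\eps\setminus\{t=0\}$ is a warped product with fiber $\SS^{q-1}$, and $J^*\varphi$ is the volume form of the fiber times a function on the base. Its Hodge dual is a form of top degree on the base, and so is closed. Thus $J^*\varphi$ is co-closed. Also $i_\nu\varphi=0$, so $|J^*\varphi|=t$, and \eqref{eq-quotient2} gives the required bound.

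Suppose now that $q=1$. The domain is symmetric under $x\mapsto-x$, and the area element of its boundary is $1+O(\eps^2)$ times the Euclidean one. Hence
\begin{equation*}
\int_{\pt M_\eps}x=O(\eps^2)\int_{\pt M_\eps}|x|.
\end{equation*}
By the Cauchy--Schwarz inequality, subtracting from $x$ its boundary mean changes $\int_{\pt M_\eps}x^2$ by a factor $1-O(\eps^4)$. So \eqref{eq-quotient2} again gives the required bound. This proves Proposition~\ref{prop-lens}.\qed

\subsection{Applications}

\begin{proof}[Proof of Theorem~\ref{thm-local}]
Let $K$ be the Jacobi operator of $X$ on $X^\perp$, so that $\langle Kv,v\rangle=\sec(X,v)$ for unit $v$. Let $-a$ be its least eigenvalue. The hypothesis gives $\tr K-a<0$. Since $\tr K\geq-na$, it follows that $a>0$.

Use linear orthonormal coordinates $y$ on $X^\perp$, with $Ke_1=-ae_1$, to parametrize the hypersurface $\exp_o(X^\perp)$ near $o$. Let $x$ be the signed distance from this hypersurface. In the resulting Fermi coordinates, $g=dx^2+h$. At $o$ we have $h=I$ and $\pt_yh=0$. The second fundamental form of the hypersurface vanishes at $o$, so there $\pt_xh=0$, and $\pt_x^2h=-2K$ by \eqref{eq-Riccati}. Thus Proposition~\ref{prop-lens} applies with $q=1$.
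\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-Einstein}]
If some sectional curvature is less than $-\lambda$, apply Theorem~\ref{thm-local}. Conversely, if $\sec\geq-\lambda$, then $\lambda\geq-n\lambda$, so $\lambda\geq0$. Escobar's inequality then follows from Section~\ref{sec4} with $p=0$ and $a=b=\lambda$ if $\lambda>0$, and from \cite{XX24} if $\lambda=0$. Finally, a Ricci-flat metric with $\sec\geq0$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-forms}\,(2)]
By scaling we may assume $c=1$. Let $q=p+1$. The assumptions give $m=n+1-q\geq\max(q,2)$. Choose $k$ and $a'$ with
\begin{equation*}
\max(0,b/q)<k<a'<a.
\end{equation*}
Let $K=\diag(-a',k',\dots,k')$, where $k'=(k+a')/(m-1)>0$, so that $\tr K=k$. Let $h_\Lambda$ be the metric of constant curvature $\Lambda>0$ in the normal coordinates $y$. Near the origin consider
\begin{equation*}
g=g_{a'}+h_\Lambda-t^2K_{ij}\,dy^idy^j.
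\end{equation*}
At the origin the curvature operator is diagonal in the coordinate frame. The sectional curvature is $-a'$ on the planes $\pt_{x^i}\wedge\pt_{x^j}$, it is $K_{jj}$ on $\pt_{x^i}\wedge\pt_{y^j}$, and it is $\Lambda$ on $\pt_{y^i}\wedge\pt_{y^j}$. In particular $\sec\geq-a'>-a$ there.

We compute $W^{[q]}$ at the origin from \eqref{eq-W}. If $I$ contains some but not all of the $y$-directions, the eigenvalue tends to $+\infty$ as $\Lambda\to\infty$. If $I$ contains none of them, it consists of all the $x$-directions, and the eigenvalue is $qk$. If $I$ contains all of them, then $m=q$ and $I$ contains no $x$-direction, so the eigenvalue is again $qk$. Since $qk>b$, for large $\Lambda$ we have $\sec>-a$ and $W^{[q]}>b$ on a compact neighborhood of the origin.

Apply Proposition~\ref{prop-lens} with $a'$ in place of $a$. It gives domains $M_\eps$ in this neighborhood and numbers $c_\eps\to1$ with
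\begin{equation*}
\kappa(\pt M_\eps)\geq c_\eps,\qquad \sigma^{[p]}(M_\eps)<qc_\eps.
\end{equation*}
For small $\eps$, the manifold $(M_\eps,c_\eps^2g)$ satisfies \eqref{eq-class} with $c=1$ and has $\sigma^{[p]}<q$.
\end{proof}

\section{Final remarks}\label{sec6}

Our examples violate the sharp bounds by a small amount, and they do not determine the best constant under a condition for which the sharp bound fails. For differential forms, we have not determined whether the threshold $b=(p+1)a$ is exact when $2(p+1)>n+1$. In that range the last proof meets forms containing all the $y$-directions and some $x$-directions, and the parameter $\Lambda$ has no effect on them.

For functions, Theorems~\ref{thm-main} and \ref{thm-forms} suggest a common statement. Let $\mathcal C$ be a non-empty closed convex $O(n+1)$-invariant set with $\mathcal C+\mathcal P\subset\mathcal C$, which need not contain $0$. For $0\leq s\leq1$ put
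\begin{equation*}
m_{\mathcal C}(s)=\inf\big\{s\Ric(X,X)+(1-s)\sec(X,Y)\big\},
\end{equation*}
where the infimum runs over all elements of $\mathcal C$ and all orthonormal $X,Y$. Does $\mathcal C$ imply Escobar's inequality exactly when
\begin{equation*}
\int_0^1m_{\mathcal C}(s)\,ds\geq0\,?
\end{equation*}
If $0\in\mathcal C$, this condition is equivalent to (ii) in Theorem~\ref{thm-main}. If $\mathcal C$ is defined by $\sec\geq-a$ and $\Ric\geq b$, with $a>0$ and $b\geq-na$, the integral equals $(b-a)/2$. So the answer is positive in both cases. We do not know it in general.

\begin{thebibliography}{SWW26}

\bibitem[BS08]{BS08} M.~Belishev and V.~Sharafutdinov, \emph{Dirichlet to Neumann operator on differential forms}, Bull. Sci. Math. \textbf{132} (2008), 128--145.

\bibitem[BMN11]{BMN11} S.~Brendle, F.~C.~Marques and A.~Neves, \emph{Deformations of the hemisphere that increase scalar curvature}, Invent. Math. \textbf{185} (2011), 175--197.

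\bibitem[DK24]{DK24} J.~A.~J.~Duncan and A.~Kumar, \emph{The first Steklov eigenvalue on manifolds with nonnegative Ricci curvature and convex boundary}, arXiv:2406.18290.

\bibitem[EH90]{EH90} J.-H.~Eschenburg and E.~Heintze, \emph{Comparison theory for Riccati equations}, Manuscripta Math. \textbf{68} (1990), 209--214.

\bibitem[Esc97]{Esc97} J.~F.~Escobar, \emph{The geometry of the first non-zero Stekloff eigenvalue}, J. Funct. Anal. \textbf{150} (1997), 544--556.

\bibitem[Esc99]{Esc99} J.~F.~Escobar, \emph{An isoperimetric inequality and the first Steklov eigenvalue}, J. Funct. Anal. \textbf{165} (1999), 101--116.

\bibitem[GH26]{GH26} A.~Girouard and T.~H\'eli\`ere, \emph{An elementary counterexample to Escobar's Steklov conjecture on the three-ball}, arXiv:2608.25214.

\bibitem[IT01]{IT01} J.~Itoh and M.~Tanaka, \emph{The Lipschitz continuity of the distance function to the cut locus}, Trans. Amer. Math. Soc. \textbf{353} (2001), 21--40.

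\bibitem[Kar19]{Kar19} M.~Karpukhin, \emph{The Steklov problem on differential forms}, Canad. J. Math. \textbf{71} (2019), 417--435.

\bibitem[LY26]{LY26} Y.~Liu and Y.-H.~Yang, \emph{A note on the lower bounds of the first nonzero Steklov eigenvalue on compact manifolds}, arXiv:2601.06951.

\bibitem[MM03]{MM03} C.~Mantegazza and A.~C.~Mennucci, \emph{Hamilton--Jacobi equations and distance functions on Riemannian manifolds}, Appl. Math. Optim. \textbf{47} (2003), 1--25.

\bibitem[Pay70]{Pay70} L.~E.~Payne, \emph{Some isoperimetric inequalities for harmonic functions}, SIAM J. Math. Anal. \textbf{1} (1970), 354--359.

\bibitem[Per97]{Per97} G.~Perelman, \emph{Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers}, in Comparison Geometry, MSRI Publ. \textbf{30}, Cambridge Univ. Press, 1997, 157--163.

\bibitem[Pet16]{Pet16} P.~Petersen, \emph{Riemannian Geometry}, third edition, Springer, 2016.

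\bibitem[SWW26]{SWW26} J.~Sun, L.~Wang and T.~Wang, \emph{Counterexamples to Escobar's conjecture}, arXiv:2608.23063.

\bibitem[Wan26]{Wan26} Z.~Wang, \emph{Sharp Steklov bounds and quantitative rigidity of convex domains}, arXiv:2612.27131.

\bibitem[XX24]{XX24} C.~Xia and C.~Xiong, \emph{Escobar's conjecture on a sharp lower bound for the first nonzero Steklov eigenvalue}, Peking Math. J. \textbf{7} (2024), 759--778.

\bibitem[Xio23]{Xio23} C.~Xiong, \emph{A weighted Reilly formula for differential forms and sharp Steklov eigenvalue estimates}, arXiv:2312.16780.

\end{thebibliography}

\end{document}
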